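# A Complete Classification of Multipulse Solitons in the Nonlinear Schrödinger Equation with Quartic and Non-Positive Quadratic Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all real solitons of the generalised nonlinear Schrödinger equation (GNLSE) with negative quartic dispersion, for every quadratic dispersion from the Belyakov–Devaney point up to and including the pure quartic case. Up to sign and translation, the solitons correspond one-to-one to finite words in an explicit infinite alphabet. The word determines the symmetry type and the Morse index. All solitons are nondegenerate, so no branch folds or breaks symmetry in this range. Infinite words give periodic solutions and connecting orbits. We also prove that every soliton with more than one peak is linearly unstable. No assumption is made on the distances between pulses, and no computer assistance is used.

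## 1. INTRODUCTION

Pure quartic solitons, in which fourth-order dispersion balances the Kerr effect, were first observed in a photonic crystal waveguide [1]. They belong to a family that also allows quadratic dispersion [2], and their oscillating tails permit bound states of several pulses [3].

Bandara, Giraldo, Broderick and Krauskopf [4] explored these states by numerical continuation. They found infinite families of even, odd and non-symmetric solitons, organised by connections between the zero equilibrium and periodic orbits (EtoP connections). They also conjectured that all multi-hump solitons are unstable. Further families are computed in [5].

Rigorous results cover only part of this picture. Devaney's theorem [6] gives multipulses near a transverse homoclinic orbit to a saddle-focus. For the GNLSE, Parker and Aceves [7] constructed multipulses whose pulses are sufficiently far apart, and proved their instability under hypotheses on the primary pulse. Curran and Marangell [8] gave an instability criterion for general solitons, which assumes nondegeneracy and requires two Morse indices as input. For the related equation with quadratic nonlinearity, uniqueness holds when the origin is a real saddle [9]. For that equation Buffoni [10] found infinitely many homoclinic orbits in the parameter range studied here, and Buffoni, Champneys and Toland [11] labelled multipulses by strings of integers near the Belyakov–Devaney point. To our knowledge, no complete list of solitons was known for any parameter value with oscillating tails.

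In this paper we give such a list for all $\beta_2\le0$ for which the tails oscillate. It includes the tightly packed solitons that gluing methods do not reach, and it yields the instability conjecture of [4] in this range. We borrow the substitution $|u'|^{3/2}$ from Peletier and Troy [12], the use of extremal values as unknowns from van den Berg and Vandervorst [13], and the instability mechanism from Jones and Grillakis [14].

Section 2 states the results and derives bounds. Sections 3 and 4 study a solution between two neighbouring peaks. Sections 5 and 6 assemble these pieces into solitons, periodic solutions and connections. Section 7 treats stability, and Section 8 concludes.

## 2. MATHEMATICAL ANALYSIS

### 2.1 Setting and results

The GNLSE is
$$A_z=i\gamma|A|^2A-i\frac{\beta_2}{2}A_{tt}+i\frac{\beta_4}{24}A_{tttt},\qquad \beta_4<0<\gamma .$$
As in [4], we seek solutions $A=\sqrt{\mu/\gamma}\,u(x)e^{i\mu z}$ with $u$ real and $\mu>0$. With $x=(24\mu/|\beta_4|)^{1/4}t$, the profile solves the case $\varepsilon=1$ of
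$$u''''-bu''+u-\varepsilon u^3=0,\qquad b=-\beta_2\sqrt{6/(\mu|\beta_4|)}. \tag{1}$$
We assume throughout that $0\le b<2$, so the origin is a saddle-focus. The value $b=0$ is the pure quartic case, and $b=2$ is the Belyakov–Devaney point. The parameter $\varepsilon\in[0,1]$ will serve for a homotopy. For $\varepsilon>0$ it can be scaled to $1$.

A *soliton* is a nonzero solution with $\varepsilon=1$ that tends to $0$ at $\pm\infty$. It has zero energy, that is,
$$2u'u'''-u''^2-bu'^2+f(u)=0,\qquad f(u)=u^2-\tfrac12\varepsilon u^4. \tag{2}$$
At a critical point $u''^2=f(u)$. So where $\varepsilon u^2<2$ there are three kinds of critical points:

- a *crest*, with $uu''<0$;
- a *dip*, with $uu''>0$;
- a *flat zero*, with $u=u'=u''=0\ne u'''$.

Dips and flat zeros are called *defects*. For $\varepsilon=1$, a crest with $|u|>1$ is a *peak*.

To each pair of consecutive peaks we assign the *letter* $(n,k)$, where $n$ counts the zeros and $k$ the defects between them. A soliton with $N$ peaks thus has a *word* $(n_1,k_1)\cdots(n_{N-1},k_{N-1})$. Define the alphabet
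$$\mathcal A=\{(n,0):n\ge1\}\cup\{(n,1):n\ge0\}.$$

**Theorem 1.** *Let $0\le b<2$.*

1. *Every soliton has at least one peak. Its peaks have $6/5<|u|<\sqrt2$, and its other crests have $|u|<1/4$.*
2. *Assigning to a soliton its word is a bijection from solitons, modulo sign and translation, onto the finite words in $\mathcal A$, including the empty word.*
3. *A soliton is symmetric exactly when its word is a palindrome. It is then even if $\sum n_j$ is even, and odd otherwise.*
4. *Every one- or two-sided infinite word with finitely many distinct letters belongs to exactly one zero-energy solution, modulo sign and translation, that decays at any end where the word terminates.*

Let $L_+=\partial^4-b\partial^2+1-3u^2$ and $L_-=\partial^4-b\partial^2+1-u^2$. In rescaled variables, the eigenvalue problem of the GNLSE at a soliton is
$$\lambda p=L_-q,\qquad \lambda q=-L_+p. \tag{3}$$

**Theorem 2.** *Let $0\le b<2$, let $u$ be a soliton with $N$ peaks, and put $K=\sum k_j$. Then $\ker L_+=\mathbb Ru'$, and $L_+$ has exactly $N+K$ negative eigenvalues. If $N\ge2$, then (3) has a real eigenvalue $\lambda>0$.*

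### 2.2 Bounds on monotone laps

A *lap* is a maximal interval on which $u'\ne0$. On a lap, we regard $y=u'^2$ and $\rho=y^{3/4}$ as functions of $u$. With $P[Y]=\frac14Y_u^2-YY_{uu}$, equation (2) becomes
$$P[y]=f-by,\qquad \rho_{uu}=-\tfrac34P[y]\rho^{-5/3}. \tag{4}$$
At a crest with $|u|=a$ we write $s=\sqrt{f(a)}$ and $\tau=u'''/u$. Reversing $x$ changes the sign of $\tau$.

**Lemma 1.** *Let $Y>0$ and $P[Y]\ge f\ge0$ on an interval $U$ of $u$-values.*

*(a) If the closed range of a lap joining two critical points lies in $U$, then $y\le Y$ on that lap.*

*(b) Let $U=(u_1,a)$ and $Y=2s(a-u)+O((a-u)^2)$. Then the lap to the right of a crest $u=a>0$ with $\tau\le0$ traverses $U$, with $y\ge Y$.*

*Proof.* Put $R=Y^{3/4}$. Wherever $y\ge Y$,
$$(\rho_uR-\rho R_u)_u\ge\tfrac34\rho Rf\,(R^{-8/3}-\rho^{-8/3})\ge0 .$$
So once $y/Y$ exceeds $1$ and is nondecreasing along the lap, it stays nondecreasing. For (a), apply this at a maximum of $y/Y$. For (b) with $\tau<0$, note that $y-2s(a-u)$ is positive of exact order $(a-u)^{3/2}$. The case $\tau=0$ follows by continuous dependence. ∎

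For $\varepsilon=1$, the function $Y_0=(4-u^4)/(4\sqrt3)$ has $P[Y_0]=u^2-u^6/6\ge f$ on $|u|<\sqrt2$. Hence
$$u'^2\le Y_0(u)\le1/\sqrt3 \tag{5}$$
on every lap joining critical points with $|u|<\sqrt2$.

Define $a_*\approx1.41$ by $a_*>1$ and $a_*^2-a_*^4/2=1/100$. Put $J=[6/5,a_*]$.

**Lemma 2.** *Consider a crest $u(0)=a>0$. Suppose that the lap to its right ends at a critical point, and that $\varepsilon u^2<2$ at both ends.*

*(a) If $\varepsilon a^2\le1/3$ and $\tau\le0$, the lap ends below $-3a$.*

*(b) If $\varepsilon=1$ and $1/4\le a\le6/5$, then $\tau>0$.*

*(c) If $\varepsilon=1$, $a\ge a_*$ and $\tau\ge0$, there is no crest to the right of $0$.*

*Proof.* For $\hat Y=2\xi+c_2\xi^2-c_3\xi^3$,
$$P[\hat Y]=1-2c_2\xi+(9c_3-c_2^2)\xi^2+5c_2c_3\xi^3-\tfrac{15}4c_3^2\xi^4 .$$

(a) Put $\xi=1-u/a$. Then
$$f(u)/s^2\le(1-\xi)^2+\tfrac25\xi=1-\tfrac85\xi+\xi^2 .$$
Take $c_2=4/5$ and $c_3=41/225$. Lemma 1(b) applies to $Y=as\hat Y(\xi)$ for $0<\xi\le4$, and gives $y>9.13\,as$ at $u=-3a$.

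(b) Suppose $\tau\le0$. We contradict (5) in three ranges.

- For $1/4\le a\le1/\sqrt3$, part (a) gives $y>0.56$ at $u=-3a$, where $Y_0<0.54$.
- For $1/\sqrt3\le a\le1$, take $Y=2s(a-u)$. It gives $y\ge2as>0.6$ at $u=0$.
- For $1\le a\le6/5$, take $Y=s\hat Y(\xi)$ with $\xi=a-u$, $c_2=-4/3$ and $c_3=-1/3$. Since $f$ is log-concave, for $0\le\xi\le a$,
$$\frac{f(a-\xi)}{f(a)}\le\frac{f(6/5-\xi)}{f(6/5)}=1+\tfrac{55}{21}\xi-\tfrac{2075}{252}\xi^2+\tfrac{125}{21}\xi^3-\tfrac{625}{504}\xi^4 .$$
$P[\hat Y]$ exceeds the right side by at least $\xi^2(3.45-3.74\xi+0.82\xi^2)\ge0$. As $\hat Y$ is increasing and $\hat Y(1)=1$, we get $y\ge s>0.63$ at $u=0$.

(c) Here $s\le1/10$. While $u\ge6/5$ and $u''\ge-1/10$, we have $u''''>1/4$. Hence $u'\ge-x/10+x^3/24$ and $u\ge a-x^2/20$. So $u'$ returns to zero at some $x\le\sqrt{12/5}$, where $u>6/5$, $u''\ge0$ and $u'''>0$. From there on $u$ increases. ∎

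## 3. STRUCTURE OF SOLUTIONS BETWEEN PEAKS

A *gap* is a zero-energy solution on $[0,T]$ with the following properties:

- it has crests at both ends, with $u(0)=a\in J$ and $|u(T)|=\bar a\in J$;
- $\varepsilon u^2<1/16$ at all interior crests.

A *tail* is defined in the same way on $[0,\infty)$, with $u\to0$. A bar will denote quantities associated with the right end of a gap.

The numbers of zeros and defects are locally constant under zero-energy perturbations. This needs checking only near a flat zero, say with $u'''>0$. By (2), every nearby zero has $u'\ge0$, so there is exactly one. At the nearby inflection point, (2) gives $u'\le0$, with equality only at a flat zero. So the flat zero either persists or splits into a crest and a dip of the same sign.

Put
$$W=u'^2-uu'',\qquad r=u'/u,\qquad \sigma=W'/W,\qquad B(u)=W'+buu'.$$
Then $r'=-W/u^2$, and (1) and (2) give
$$2uu'W'+W^2=u^4\Psi,\qquad \Psi=r^4-br^2+1-\tfrac12\varepsilon u^2, \tag{6}$$
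$$B(u)'=u''^2+bu'^2+u^2-\varepsilon u^4. \tag{7}$$

**Lemma 3.** *(a) In a gap or tail, $W>0$ except at flat zeros and on one closed interval around each dip. These intervals contain no zero of $u$.*

*(b) A gap has at most one defect, and a tail has none.*

*(c) Interior crests of a gap have $|u|<1/2$. If the gap has no defect and $c$ is an interior crest, then $\sigma>-2$ on $[0,c]$, and $W(x)\ge W(c)e^{-2(x-c)}$ for $x\ge c$.*

*Proof.* (a) $W$ is positive at crests, at simple zeros, and in a punctured neighbourhood of a flat zero.

We claim that $\Psi>0$ at any zero $x_0$ of $W$ with $u\neq0$. Otherwise $0<r_0^2<b$, where $r_0=r(x_0)$. By symmetry take $u,u'>0$ at $x_0$. The function $w=u''-r_0^2u$ has $w(x_0)=0$, and $w'(x_0)\ge0$ by (6). It solves
$$w''-(b-r_0^2)w=\big(\varepsilon u^2-(r_0^4-br_0^2+1)\big)u .$$
The right side is positive while $u$ increases, because $\Psi(x_0)\le0$. So $w\ge0$ and the lap never ends, a contradiction.

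By (6), $W'$ therefore has the sign of $uu'$ at such zeros. On a component of $\{W<0\}$, the function $r$ thus increases from a negative to a positive value. So the component contains exactly one dip.

(b) $B(u)$ is negative at the left end of each such component and positive at its right end. It vanishes at a flat zero. Between two defects $\varepsilon u^2<1/16$, so $B(u)$ is strictly increasing there by (7). This is a contradiction. In a tail, the same argument applies with $B(u)\to0$ in place of the second defect.

(c) Apply Lemma 2(a) to the largest interior crest, in a direction with $\tau\le0$. The neighbouring crest is more than three times as large, so it is an end. This gives the first claim.

Next, with $\varrho=W/u^2$, equations (1) and (6) give
$$\frac{W''}{W}\le2(\varrho+r\sigma)-2r^2+b,\qquad (\varrho+r\sigma)^2\le r^4+(\sigma^2-b)r^2+1 .$$
If $\sigma^2\ge2+b$, the last expression is at most $\big(r^2+\frac12(\sigma^2-b)\big)^2$, and so $\sigma'\le0$. Thus $\sigma\le-2$ at one point implies that $W$ decreases from there to $T$.

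On the other hand, $W(T)>W(c)$. If $\varepsilon\bar a^2\le1$, then $W(T)>1>W(c)$. Otherwise $\varepsilon W(T)\ge1/10>\varepsilon W(c)$. Both remaining claims follow. ∎

In particular, the letter of every gap lies in $\mathcal A$.

## 4. IDENTIFICATION AND CONTINUATION OF THE GAPS

### 4.1 The second variation

Fix a gap or tail. Put $V=1-3\varepsilon u^2$ and $L=\partial^4-b\partial^2+V$, so that $Lu'=0$. Define
$$\mathfrak B(v,w)=v''w'-(v'''-bv')w,\qquad B(v)=\mathfrak B(v,v),$$
$$\omega(v)=\mathfrak B(u',v)-\mathfrak B(v,u'),\qquad D_v=u'v'-u''v .$$
Here $2\omega(v)$ is the linearisation of (2). Moreover $D_u=W$ and $\omega(u)=-\varepsilon u^4/2$. Differentiation gives
$$\mathfrak B(v,w)'=v''w''+bv'w'+Vvw-wLv,\qquad\omega(v)'=u'Lv, \tag{8}$$
$$u'D_v''-2u''D_v'+(2u'''-bu')D_v=u'\omega(v). \tag{9}$$
On $H^2(0,T)$, with $c_v=v'/u''$, let
$$Q(v)=\int_0^T(v''^2+bv'^2+Vv^2)\,dx-\Big[2c_v\mathfrak B(u',v)-c_v^2B(u')-\tau v^2\Big]_0^T .$$
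For a tail, $T=\infty$ and only the boundary term at $0$ is present. The function $u'$ lies in the kernel of $Q$. Let $X_0$ be the subspace of functions that vanish at the ends.

Let $E$ be the plane of solutions of $Lv=0$ with $v(0)=0$ and $\omega(v)=0$. It is spanned by $u'$ and the solution $v_0$ with initial data $(0,0,0,1)$. Put $D=D_{v_0}$ and $\eta=D'/D$. The kernel of $Q|_{X_0}$ is $E\cap\bar E$.

We use the classical Jacobi criterion in the following form.

> **(J)** Suppose $D\ne0$ on $(0,x]$ and $v(0)=0$. Then the part of $Q(v)$ on $[0,x]$ is at least $M_x(v(x),v'(x))$, with equality only for $v\in E$. Here the quadratic form $M_x$ is defined by $M_x(w,w')=B(w)$ for $w\in E$. It satisfies $M_x(0,1)=\eta(x)$.

To see this, subtract the element of $E$ with the same data at $x$. On functions clamped at $x$, the form is positive definite for small $x$, and it can degenerate only at a zero of $D$.

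Call a gap *shallow* if it has a dip with $\varepsilon u^2>1/16$. Such a gap consists of two laps.

**Lemma 4.** *(a) For a tail or a non-shallow gap, there is a point $\ell$ on the first lap, with $0<\varepsilon u(\ell)^2\le1/3$ if $\varepsilon>0$ and $u(\ell)>0$, such that $D\ne0$ on $(0,\ell]$ and $\eta(\ell)\ge0$.*

*(b) For a shallow gap with its dip at $c$, we have $D\ne0$ on $(0,c]$.*

*Proof.* Near $0$ we have $D\sim-sx^3/3$. So if $\varepsilon a^2\le1/3$, any small $\ell$ works in (a). In the remaining cases we scale to $\varepsilon=1$.

In the variable $\xi=a-u$, equations (9) and (2) show that $\delta=|D|\rho^{-1/3}$ satisfies
$$\delta_{\xi\xi}=\frac{5f-by}{4y^2}\,\delta,\qquad\delta(0)=0 .$$
As long as $by\le5f$, the function $\delta$ is therefore convex and increasing, with $\delta_\xi/\delta\ge1/\xi$.

(a) By (5), $by\le5f$ for $u\ge1/\sqrt3$. Take $u(\ell)=1/\sqrt3$, and put $m=u\rho_u/\rho$. If $\eta(\ell)<0$, then
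$$m>\frac{3u}{a-u}>\frac3{\sqrt6-1}>2.05\quad\text{at }\ell.$$
For $0<u\le1/\sqrt3$, equation (4) gives
$$\frac{dm}{d(-\log u)}=m^2-m+\frac{3u^2(f-by)}{4y^2}\ge m^2-m-\frac{3b^2u^2}{16f}\ge m^2-m-1 .$$
Since
$$\int_{2.05}^\infty\frac{dm}{m^2-m-1}<0.82<\log\frac4{\sqrt3},$$
$m$ blows up at some $u>1/4$. But the lap descends at least to $1/4$, a contradiction.

(b) Lemma 1(a) applies to $Y=2(u-\frac14)(\sqrt2-u)$, since $P[Y]\ge(\sqrt2-\frac14)^2>f$. Hence $by\le4u^2(\sqrt2-u)\le5f$ on the whole lap, and $\delta$ increases. If $D(c)=0$, then $D$ would vanish to third order at $c$, which would force $\delta\to0$. ∎

In case (a), $V\ge0$ on $[\ell,\bar\ell]$, where $\bar\ell=\infty$ for a tail.

**Proposition 5.** *The kernel of $Q|_{X_0}$ is $\mathbb Ru'$. Its Morse index is $k$ for a gap with letter $(n,k)$, and $0$ for a tail.*

*Proof.* **Tails.** By (J) and Lemma 4, $Q|_{X_0}$ is positive definite on $\{v(\ell)=0\}$. This subspace has codimension one, and $u'$ lies in the kernel, so the claim follows.

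**Gaps with $k=1$.** If the gap is not shallow, $Q|_{X_0}$ is likewise positive definite on $\{v(\ell)=v(\bar\ell)=0\}$. If it is shallow, (J) on both laps shows that $Q|_{X_0}\ge0$ on $\{v(c)=0\}$, with equality only on $\mathbb Ru'$. In both cases index plus nullity is at most $2$. It remains to find one negative direction.

At a flat zero $c$, the function $u'\mathbf 1_{x>c}$ has $Q=0$. It is not in the kernel, because its second derivative jumps. A small perturbation supported near $c$ therefore makes $Q$ negative.

At a dip, say with $u>0$, take $v=\varphi(u)$ with $\varphi=\sqrt f$. Then $D_v=\varphi_uu'^2-\varphi u''$ is negative at the dip and positive at the adjacent crests. Let $(x_-,x_+)$ be the component of $\{D_v<0\}$ containing the dip. Continue $v$ outside it by multiples of $u'$, so that it is $C^1$. By (8),
$$Q(v)=\int_{x_-}^{x_+}vLv\,dx-\Big[\frac{\omega(v)v}{u'}\Big]_{x_-}^{x_+}=-\int_{x_-}^{x_+}\frac{\omega(v)}{u'^2}D_v\,dx. \tag{10}$$
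From (2) we compute $\omega(v)=u'^2(2\varphi_{uu}u''+\varphi_{uuu}u'^2)$. The function
$$\varphi^2\varphi_{uu}=-\frac{\varepsilon u^3(3-\varepsilon u^2)}{2\sqrt{1-\varepsilon u^2/2}}$$
is non-positive and nonincreasing in $u$. Since $u''>\varphi_uu'^2/\varphi$ on $(x_-,x_+)$,
$$\omega(v)/u'^2\le u'^2(\varphi^2\varphi_{uu})_u/\varphi^2\le0 .$$
So $Q(v)\le0$, strictly if $\varepsilon>0$. If $\varepsilon=0$, then $v$ is still not in the kernel, since a solution equal to a multiple of $u'$ near $0$ has $D_v\equiv0$. Hence there is a negative direction.

**Gaps with $k=0$.** Here $W>0$, and each lap contains one zero. Put
$$h=\frac{W^2}{u'^2}(\eta-\sigma),\qquad g=h-\frac{\varepsilon u^5}{2u'} .$$
By (9), $\big((WD'-W'D)/u'^2\big)'=\varepsilon u^4D/(2u'^2)$. This shows that $g$ is smooth across crests where $D\ne0$, and that
$$h'=\frac{\varepsilon u^4W}{2u'^2}-\frac{u'^2h^2}{W^2},\qquad g'=-2\varepsilon u^4-\frac{(\frac12\varepsilon u^5+u'g)^2}{W^2}. \tag{11}$$
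A zero of $D$ would force $g\to-\infty$. Once $h$ is positive, it stays positive and finite on the rest of its lap. This applies to the first lap, where $h\to+\infty$ as $x\downarrow0$.

*Claim.* Suppose that $D\ne0$ up to the zero $x_0$ preceding an interior crest at which $B(u)\le0$. Then $D\neq0$ up to the next zero, and $h>0$ there.

Translate and scale so that the crest is $u(0)=1$. Then $\varepsilon<1/16$, $s^2>31/32$ and $u'''(0)\ge0$. Integrating (1) backwards shows that $u'''\ge0$ and $u''\le-s$ on $[x_0,0]$.

We first bound $h(x_0)$. The nonzero elements $v\in E$ with $v(\ell)=0$ have $B(v)(\ell)=\eta v'^2\ge0$. By (8), $B(v)$ is nondecreasing on $[\ell,\bar\ell]$. So $M_{x_0}$ is not negative definite. At $x_0$ we have $-2<\sigma=u''/u'<0$, and
$$u'''=\tfrac12(\sigma^2+b)u',\qquad B(u')=\tfrac12\sigma(\sigma^2+b)u'^2<0 .$$
In the basis $(u',u'')$, $(0,1)$, the form $M_{x_0}$ has diagonal entries $B(u')$ and $\eta$, and off-diagonal entry $u'''$. Its determinant is non-positive, so $\eta\ge(\sigma^2+b)/(2\sigma)$. That is,
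$$h(x_0)\ge\frac{W_1(x_0)}{|\sigma|},\qquad W_1=u''^2-u'u''' .$$
On $[x_0,0]$ we have $u'''-bu'\ge|x|(u-\varepsilon u^3)$ and $u'\le|x||u''|$. Hence
$$W_1'=u''(u'''-bu')+u'(u-\varepsilon u^3)\le0 .$$
So $W_1(x_0)\ge s^2$, and $g(x_0)=h(x_0)>0.48$.

Next we follow $g$ to the crest. On $[x_0,0]$ we have $u\le1-sx^2/2$ and $u'^2\ge2s(1-u)$. Therefore
$$|x_0|<1.43,\qquad \int_{x_0}^02\varepsilon u^4\,dx<0.073,\qquad W\ge s+\tfrac12u'^2\ge\sqrt{2s}\,u' .$$
While $g\ge0$, (11) gives $g'\ge-2\varepsilon u^4-0.51(g+0.05)^2$. By comparison,
$$g(0)\ge\Big(\frac1{0.53}+0.51\cdot1.43\Big)^{-1}-0.073-0.05>\frac14 .$$

Finally, suppose that $h\le0$ on $(0,x_1]$, where $x_1$ is the smaller of $1/2$ and the next zero. By Lemma 3(c), $W\ge se^{-2x}>0.36$ there. While $g>0$, we have $0\le\frac12\varepsilon u^5+u'g\le1/32$, so $g'\ge-0.14$. Thus $g(x_1)>0.18$. If $x_1$ is a zero, then $h=g>0$ there. If $x_1=1/2$, then $|r|\ge\int_0^{1/2}W\,dx>0.31$, and again
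$$h=g-\frac{\varepsilon u^4}{2|r|}>0.18-0.11>0 .$$
This contradiction shows that $h$ becomes positive, which proves the claim.

By (7), the values of $B(u)$ at the interior crests increase. So there is a zero $x_*$ with $B(u)\le0$ at all interior crests to its left, and $B(u)\ge0$ at all those to its right. The claim and its mirror image give $\eta>\sigma>\bar\eta$ at $x_*$.

The form $M_{x_*}-\bar M_{x_*}$ has $(u',u'')$ in its kernel and takes the value $\eta-\bar\eta>0$ at $(0,1)$. By (J), $Q|_{X_0}\ge0$, with equality only on $\mathbb Ru'$. ∎

### 4.2 Existence and uniqueness

**Proposition 6.** *For all $\varepsilon\in[0,1]$, $a,\bar a\in J$ and $(n,k)\in\mathcal A$, there is exactly one gap with these data. There is exactly one tail with data $(\varepsilon,a)$. Both depend smoothly on the data.*

*Proof.* A gap is determined by $\varepsilon$, $a$ and $u'''(0)$. The derivative of its final amplitude with respect to $u'''(0)$ is $\pm v_0(T)$, which is nonzero by Proposition 5. So the gaps with a fixed letter project by a local homeomorphism to $[0,1]\times J^2$.

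They also form a compact set. First, $|u|\le a_*$ by Lemma 3(c). Hence $u'''(0)$ is bounded, since for large $|u'''(0)|$ the solution leaves $[-a_*,a_*]$ before its next crest.

Next, $T$ is bounded. Otherwise a limit would be a bounded zero-energy solution on $[0,\infty)$ with finitely many critical points. It would tend monotonically to $0$, which is impossible at a saddle-focus.

Finally, the letter is preserved in limits. An interior crest with $\varepsilon u^2=1/16$ is excluded by Lemma 2(b), applied in both directions.

The projection is therefore a finite covering, and we may count its sheets at $\varepsilon=0$, $a=\bar a$. The clamped linear problem has unique solutions, so such a gap is even or odd about its midpoint. Up to a factor, (2) admits exactly four even or odd solutions. Each has infinitely many crests, and by Lemma 3(b) a defect can lie only at the centre. Cutting at the $j$-th crest on each side of the centre, $j\ge1$, gives these letters:

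| Centre | Letter |
|---|---|
| crest | $(2j,0)$ |
| simple zero | $(2j-1,0)$ |
| dip | $(2j-2,1)$ |
| flat zero | $(2j-1,1)$ |

Each letter of $\mathcal A$ occurs exactly once.

For tails, Proposition 5 says that $v_0$ does not decay. So the line of initial data meets the stable manifold transversally within the zero-energy level.

In a limit of tails, $B(u)$ is bounded and increases beyond the first interior crest. By (7), the limit decays. For the approximating tails, (7) gives
$$\int_x^\infty\big(u''^2+\tfrac{15}{16}u^2\big)\le-B(u)(x)$$
for large $x$. They thus enter the local stable manifold at a common time, and we again have a finite covering. At $\varepsilon=0$ there is exactly one decaying solution with $u(0)=a$ and $u'(0)=0$, and it is a tail. ∎

### 4.3 Monotonicity in the peak intensities

From now on $\varepsilon=1$. For a fixed letter, $\tau$ and $\bar\tau=u'''(T)/u(T)$ are smooth functions of the intensities $I=a^2$ and $\bar I=\bar a^2$.

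Let $v$ be the variation of the gap under a change $(\delta I,\delta\bar I)$. Then $Lv=0$ and $\omega(v)=0$. By (8), $v$ is $Q$-orthogonal to $X_0$, and
$$2Q(v)=\delta I\,\delta\tau-\delta\bar I\,\delta\bar\tau. \tag{12}$$
For a tail the last term is absent.

**Proposition 7.** *The form (12) is negative definite in $(\delta I,\delta\bar I)$, or in $\delta I$ for a tail.*

*Proof.* By Proposition 5 and orthogonality, it suffices to show that $Q$ has index at least $k+2$, or at least $1$ for a tail. We construct a negative direction at each end. Modulo $u'$, its support will not overlap that of the direction at the other end, or that of the direction found above at the defect. These directions are therefore mutually $Q$-orthogonal.

*Case 1: the first lap reaches a zero $x_0$.* By Lemma 3(a), $W>0$ on $[0,x_0)$. At a maximum of $W$ on $[0,x_0]$ we have $uu'W'=0$. With $S=u^2$, (5) and (6) give
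$$\max W^2\le\max_{0\le S\le2}\big(\tfrac13+\tfrac56S^2-\tfrac12S^3+\tfrac1{48}S^4\big)\le\max_{S\ge0}\big(\tfrac13+\tfrac56S^2-\tfrac{11}{24}S^3\big)<0.742<\tfrac14a^6 .$$
For $x_1<x_0$, set
$$v=\chi u+\theta u',\qquad\chi=u^2-u(x_1)^2,\qquad\theta=2\int_x^{x_1}u^2$$
on $[0,x_1]$, and $v=0$ beyond. Note that $\chi'u+\theta'u'=0$. We subtract the derivative of $\chi^2B(u)+2\chi\theta\mathfrak B(u',u)+\theta^2B(u')$ from the integrand of $Q$. This cancels the boundary term and leaves
$$Q(v)=\int_0^{x_1}(4u^2W^2-2u^4\chi^2-2u^6\chi)\,dx .$$
As $x_1\to x_0$, this tends to
$$4\int_0^au\,(W^2-u^6)\,\frac{du}{|r|}\le4\int_0^au\,(0.742-u^6)\,\frac{du}{|r|}.$$
The function $u(0.742-u^6)$ changes sign once, from positive to negative, and its integral over $(0,a)$ is negative. The weight $1/|r|$ increases with $u$. So $Q(v)<0$ for $x_1$ close to $x_0$.

*Case 2: the first lap ends at a dip.* Let $x_-$ be as in (10), and put $u_-=u(x_-)$. Let $\alpha u+\kappa$ be the tangent line to $\varphi$ at $u_-$, so that
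$$\alpha=\frac{u_-(1-u_-^2)}{\varphi(u_-)},\qquad\kappa=\frac{u_-^4}{2\varphi(u_-)}>0 .$$
Take $v=\alpha u+\kappa$ on $[0,x_-]$, where it is positive by concavity of $\varphi$. Since $D_v=\omega(v)=0$ at $x_-$, we can continue $v$ by a multiple of $u'$. We obtain
$$Q(v)=\int_0^{x_-}vLv\,dx-\kappa\tau v(0),\qquad -Lv=2\alpha u^3+\kappa(3u^2-1).$$
Where $u\ge1$, we have $-Lv>\kappa(u^2-1)$ and $v\ge v(0)u/a$. Where $u<1$, we have $\alpha>0$ and $-Lv>0$. Indeed, this is clear if $3u^2\ge1$, and otherwise $2\alpha u_-^3>\kappa$. Hence
$$Q(v)<-\frac{\kappa v(0)}a\Big(u'''(0)+\int_0^{x_-}(u^3-u)_+\,dx\Big).$$
Since $(u'''-bu')'=u^3-u$, the bracket is at least $\max_{[0,x_-]}u'''$.

This maximum is non-negative. If $\alpha\ge0$, then $u''(x_-)=\alpha u'^2/\varphi\ge0>u''(0)$. If $\alpha<0$, then $V(x_-)<0$, and the inequality $D_{\varphi(u)}'(x_-)\le0$ reads $fu'''\ge u'^3V>0$. So $Q(v)<0$. ∎

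## 5. HOMOCLINIC FAMILIES OF DIFFERENT TYPES

*Proof of Theorem 1(1)–(3).* At a maximum of $|u|$, (2) gives $u^2\le2$. Equality would give $u''=u'''=0$ and $uu''''>0$, which is impossible at a maximum.

Apply Lemma 2 at each crest, in both directions. It shows that the amplitude lies in $(0,1/4)$ or in $(6/5,a_*)$. There is at least one peak, because otherwise $B(u)$ would increase strictly from $0$ to $0$. Thus, up to signs and reflections, every soliton consists of two tails and $N-1$ gaps, and its word lies in $\mathcal A$.

Conversely, fix a word and intensities $I_1,\dots,I_N$ with $\sqrt{I_j}\in J$. Proposition 6 supplies the gaps and tails. After signs are chosen, $u$, $u'$ and $u''$ match at each peak. The pieces form a solution exactly when all the jumps
$$G_j=\tau_j^{\rm right}-\tau_j^{\rm left}$$
vanish, where $\tau_j^{\rm right}$ and $\tau_j^{\rm left}$ are the one-sided values of $u'''/u$ at the $j$-th peak. By Lemma 2, $G_j>0$ when $I_j=(6/5)^2$, and $G_j<0$ when $I_j=a_*^2$. The Poincaré–Miranda theorem gives a common zero.

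For uniqueness, let $\Delta$ denote the difference between two solutions with the same word, and put $\Phi_j=\Delta I_j\,\Delta\tau_j$. Integrating Proposition 7 along a segment in the square of intensities gives
$$\Phi_j-\Phi_{j+1}\le-C(\Delta I_j^2+\Delta I_{j+1}^2), \tag{13}$$
where $C>0$ depends only on $b$ and the letter. The two tails give $-\Phi_1\le-C\Delta I_1^2$ and $\Phi_N\le-C\Delta I_N^2$. Summing shows that all $\Delta I_j$ vanish.

Finally, reflection reverses the word. By uniqueness, a soliton is therefore symmetric exactly when its word is a palindrome. Its first and last peaks have the same sign exactly when $\sum n_j$ is even. ∎

Thus there are exactly $(2n+1)^{N-1}$ solitons, modulo sign and translation, with $N$ peaks and at most $n$ zeros between neighbouring peaks. In the terminology of [4], the even solitons are $R_1$-symmetric and the odd ones are $R_2$-symmetric. The word $(0,1)$ gives an even two-hump soliton, the word $(1,0)$ an odd one, and $(1,0)(0,1)$ a non-symmetric three-hump soliton.

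## 6. PERIODIC SOLUTIONS AND CONNECTIONS WITH ZERO ENERGY

*Proof of Theorem 1(4).* Freeze all but finitely many intensities and solve the remaining equations $G_j=0$ as above. A diagonal argument then gives a solution.

For two solutions with the same word, the $\Phi_j$ are bounded and $C$ in (13) can be chosen uniformly, because there are only finitely many letters. Hence $\sum\Delta I_j^2<\infty$, and $\Phi_j\to0$ at each infinite end. Summing (13) gives $\Delta I_j=0$ for all $j$. ∎

By uniqueness, a periodic word gives a periodic solution. Conversely, the first two paragraphs of Section 5 apply to any nonzero periodic solution with zero energy, so all of these arise from periodic words.

If a word is eventually periodic, every limit of its solution under translation by whole periods of the word realises the periodic word. The solution therefore converges to the corresponding periodic orbit. Consequently, the origin has infinitely many EtoP connections to every zero-energy periodic orbit, and any two such orbits are joined by infinitely many connections.

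The constant words with letters $(1,0)$ and $(0,1)$ have the shapes and symmetries of the orbits $\Gamma_*$ and $\Gamma_1^\pm$ computed in [4].

## 7. STABILITY PROPERTIES OF THE SOLITONS

*Proof of Theorem 2.* **Step 1: the operator $L_+$.** The boundary terms of $Q$ cancel at the peaks, so $\langle L_+v,v\rangle$ is the sum of the forms $Q$ over the $N+1$ pieces.

On each piece we may add a multiple of $u'$ to match slopes. So $H^2(\mathbb R)/\mathbb Ru'$ is identified with the tuples of classes modulo $u'$ whose values agree at the peaks. This space is the orthogonal sum of the spaces $X_0/\mathbb Ru'$ and the $N$-dimensional space of variations of the intensities. Propositions 5 and 7 give nullity $1$ and index $N+K$.

**Step 2: concavity above level one.** We show that $u''<0$ wherever $u\ge1$. Otherwise, at such a point $x_0$, put
$$w(x)=u(x_0+x)+u(x_0-x)-2 .$$
Its initial data are non-negative. Moreover,
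$$u^3-u-2(u-1)=(u-1)^2(u+2)\ge0,$$
so $w''''\ge bw''+2w$, with strict inequality for small $x\ne0$. Hence $w$ is unbounded, a contradiction. In particular, dips have $|u|<1$.

**Step 3: the operator $L_-$.** Let $\nu$ be the number of non-positive eigenvalues of $L_-$, counted with multiplicity. We show that $\nu\le N$. The form $\langle L_-v,v\rangle$ is the sum over the pieces of
$$Q_-(v)=\int_0^T\big(v''^2+bv'^2+(1-u^2)v^2\big)dx-\Big[\frac{2u''vv'-u'''v^2}{u}\Big]_0^T,$$
and $u$ lies in the kernel of each $Q_-$.

The solutions of $L_-v=0$ that satisfy the natural boundary conditions at $0$ are spanned by $u$ and a function $v_1$. We can normalise $v_1$ so that $D_-=uv_1'-u'v_1$ satisfies
$$D_-(0)=1,\qquad D_-'(0)=0,\qquad\Big(\frac{D_-'}{u^2}\Big)'=\Big(b-\frac{2u''}{u}\Big)\frac{D_-}{u^2}.$$
By Step 2, both $D_-$ and $D_-'$ are positive up to the first point $\ell$ where $u=1$. Between $\ell$ and its counterpart $\bar\ell$ we have $u^2\le1$.

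The Jacobi criterion now shows that $Q_-$ is positive definite on $\{v(\ell)=v(\bar\ell)=0\}$ for a gap, and on $\{v(\ell)=0\}$ for a tail. Modulo $u$, each gap therefore has at most one non-positive direction, and each tail has none. Hence $\nu\le(N-1)+1=N$.

If $K=0$, then in fact $\nu=1$. In that case $W>0$ on $\mathbb R$, so we can write $(v,v')=\theta(u,u')+\chi(u',u'')$ for $v\in C_c^\infty$. Subtracting the derivative of
$$\theta^2B(u)+2\theta\chi\mathfrak B(u,u')+\chi^2\big(B(u')+\tfrac12u^3u'\big)$$
from the integrand gives
$$\langle L_-v,v\rangle=\int(\theta'u'+\chi'u'')^2+\tfrac12u^2W\chi^2\;\ge\;\int\frac{u^2(uv'-u'v)^2}{2W}.$$
By Fatou's lemma the inequality extends to $H^2$. So $L_-\ge0$ and $\ker L_-=\mathbb Ru$.

For $N\ge2$ we conclude in both cases that $\nu<N+K$.

**Step 4: an unstable eigenvalue.** This is the Jones–Grillakis argument [14], in a form that allows $L_-$ to be degenerate. With $L_0=\partial^4-b\partial^2+1$, consider the self-adjoint Fredholm operators
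$$H(\lambda,\vartheta)=\begin{pmatrix}L_0-3\vartheta u^2&\lambda\\ \lambda&-L_0+\vartheta u^2\end{pmatrix},\qquad\lambda\ge0,\quad0\le\vartheta\le1 .$$
They are invertible for $\vartheta=0$ and for large $\lambda$.

Follow $\vartheta$ from $0$ to $1$ at $\lambda=0$, and then increase $\lambda$ slightly. At least $N+K$ eigenvalues cross zero downwards, and at most $\nu$ cross upwards. The spectral flow along this path is therefore nonzero. By homotopy invariance of the spectral flow, $H(\lambda,1)$ has a kernel for some $\lambda>0$. This kernel solves (3). ∎

## 8. CONCLUSIONS

For $-\sqrt{2\mu|\beta_4|/3}<\beta_2\le0$, we have determined all real solitons of the GNLSE, together with their symmetries and Morse indices. All except the single-hump soliton are linearly unstable.

The identity $\ker L_+=\mathbb Ru'$ says that every homoclinic orbit is transverse within its energy level. By the implicit function theorem, each word thus labels one smooth branch over the whole range, with no folds and no symmetry-breaking bifurcations. Each branch continues to some interval of positive $\beta_2$, whose length may depend on the word.

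We do not classify the solitons for $\beta_2>0$. The folds computed in [4], near $\beta_2\approx0.5753$ for $(\beta_4,\mu)=(-1,1)$, indicate that the bijection fails before the Hamiltonian–Hopf point. Locating the first failure remains open, as does the instability conjecture for positive $\beta_2$.

## REFERENCES

1. A. Blanco-Redondo et al., Nat. Commun. **7**, 10427 (2016).
2. K. K. K. Tam, T. J. Alexander, A. Blanco-Redondo and C. M. de Sterke, Phys. Rev. A **101**, 043822 (2020).
3. A. V. Buryak and N. N. Akhmediev, Phys. Rev. E **51**, 3572 (1995).
4. R. Bandara, A. Giraldo, N. G. R. Broderick and B. Krauskopf, arXiv:2103.16053 (2021).
5. R. Bandara, A. Giraldo, N. G. R. Broderick and B. Krauskopf, arXiv:2303.17797 and arXiv:2312.07094 (2023).
6. R. L. Devaney, J. Differential Equations **21**, 431 (1976).
7. R. Parker and A. Aceves, arXiv:2009.01647 (2020).
8. M. Curran and R. Marangell, arXiv:2411.16903 (2024).
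9. C. J. Amick and J. F. Toland, European J. Appl. Math. **3**, 97 (1992).
10. B. Buffoni, J. Differential Equations **121**, 109 (1995).
11. B. Buffoni, A. R. Champneys and J. F. Toland, J. Dynam. Differential Equations **8**, 221 (1996).
12. L. A. Peletier and W. C. Troy, *Spatial Patterns: Higher Order Models in Physics and Mechanics*, Birkhäuser (2001).
13. J. B. van den Berg and R. C. Vandervorst, Trans. Amer. Math. Soc. **354**, 1393 (2002).
14. C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8**\*, 119 (1988); M. Grillakis, Comm. Pure Appl. Math. **41**, 747 (1988).
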